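\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\kk{\mathbf{k}}
\def\cO{\mathcal{O}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\ft{\mathfrak{t}}
\def\fS{\mathfrak{S}}
\def\Sing{\operatorname{Sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Irreducibility of Severi varieties with prescribed boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an arbitrary plane curve of degree $e\geq 3$, and let $D$ be its intersection with a general curve of degree $d\geq e$. We prove that the integral plane curves of degree $d$ with $\delta$ nodes that cut $D$ on $B$ form an irreducible family whenever this family has positive dimension. For $e=3$ this solves the Severi problem, in every positive genus, for the log $K3$ surfaces obtained by blowing up $D$. We deduce a similar statement for general surfaces in $\PP(1,1,1,m)$, and we prove its counterpart for spectral curves over $\PP^1$ with general fixed residues.
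\end{abstract}

\maketitle

\section{Introduction.}

We work over an algebraically closed field $\kk$ of characteristic different from $2$. For $0\leq\delta\leq\binom{d-1}{2}$, let $V_{d,\delta}\subset|\cO_{\PP^2}(d)|$ be the {\em Severi variety} of integral curves whose singularities are exactly $\delta$ nodes. Fix a plane curve $B$ of degree $e$, with $3\leq e\leq d$, which may be reducible or nonreduced. Given a Cartier divisor $D\in|\cO_B(d)|$, the {\em Severi variety with boundary $D$} is
$$
V_{d,\delta}(B,D):=\{C\in V_{d,\delta}\ \textrm{ s.t. }\ C\cap B=D\textrm{ as schemes}\}.
$$
The irreducibility of $V_{d,\delta}$, asserted by Severi, is a theorem of Harris \cite{Ha} in characteristic $0$ and of Christ--He--Tyomkin \cite{CHT} in general. The same question for other families of nodal curves is called the {\em Severi problem}. It has a positive answer on Hirzebruch surfaces by Tyomkin \cite{Ty}, whereas Chiantini--Ciliberto \cite{CC} found reducible Severi varieties on surfaces in $\PP^3$.

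Boundary conditions appear as soon as one degenerates the curves or the surface, as in the work of Caporaso--Harris \cite{CH}. When they are imposed along a line, irreducibility is due to Zahariuc \cite{Za}. A line takes up only part of the positivity of the normal bundle of $C$, but a cubic takes up all of it. Indeed, if $B$ is a smooth cubic, $D$ is reduced and $Y$ is the blow-up of $\PP^2$ along $D$, our curves lie in the complement of an anticanonical curve of $Y$. This complement is a symplectic surface, a so-called {\em log $K3$ surface}, and curves of geometric genus $g$ move on it in dimension $g$, as they do on a $K3$ surface. For $e\geq 4$ their anticanonical degree on $Y$ is negative.

Set
$$
m:=d-e,\qquad N:=h^0(\cO_{\PP^2}(m))=\binom{m+2}{2}.
$$
The varieties $V_{d,\delta}(B,D)$ are the fibers of the restriction map $V_{d,\delta}\dashrightarrow|\cO_B(d)|$, and the dimension of the source exceeds that of the target by $N-\delta$. For general $D$ they are therefore empty if $\delta>N$ and finite if $\delta=N$. The twelve nodal members of a general pencil of cubics show that irreducibility can fail in the latter case.

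\begin{prob}\label{problem}
Is $V_{d,\delta}(B,D)$ irreducible for general $D$ and every $\delta\leq N-1$?
\end{prob}

Bertini's Theorem applies to the inverse image of a general line of $|\cO_B(d)|$, but says nothing about that of a point. We answer the question with no assumption on $B$.

\begin{thm}\label{main}
Let $B$ be any plane curve of degree $e\geq 3$, let $d\geq e$, and let $D\in|\cO_B(d)|$ be general. For every $0\leq\delta\leq N-1$ the variety $V_{d,\delta}(B,D)$ is nonempty and irreducible of dimension $N-\delta$.
\end{thm}

If $B$ is reduced, then $D$ consists of $de$ distinct points. A curve of degree $d$ through them either contains $B$, or cuts $D$ on $B$ and is smooth along $D$. The theorem then takes the following form.

\begin{cor}\label{logk3}
Let $Y$ be the blow-up of $\PP^2$ at the intersection points of a reduced curve of degree $e\geq 3$ with a general curve of degree $d>e$, and let $L$ be the class of the strict transform of the latter. Then all Severi varieties of positive dimension in $|L|\simeq\PP^N$ are irreducible. In the log $K3$ case $e=3$, this covers every geometric genus $g\geq 1$.
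\end{cor}

The irreducibility criteria for blow-ups due to Greuel--Lossen--Shustin \cite{GLS} assume that the points are in general position, which is not so for a complete intersection. The closest result in the symplectic case concerns compact surfaces: Bruno and Lelli-Chiesa \cite{BL} prove irreducibility in geometric genus at least $4$ for the primitive linear system on a general $K3$ surface. We know of no earlier answer to Problem \ref{problem}, even for a smooth cubic.

The fact that Theorem \ref{main} holds for every $B$ allows us to pass to surfaces that are not rational. Let $S\subset\PP(1,1,1,m)$ be a surface of degree $d$, and denote by $x$ the last coordinate. Each ternary form $q$ of degree $m$ defines a curve $S\cap\{x=q\}$. These curves fill the complement of a hyperplane in the $N$-dimensional linear system $|\cO_S(m)|$.

\begin{thm}\label{weighted}
Let $m\geq 1$, and let $S\subset\PP(1,1,1,m)$ be a general surface of degree $d\geq m+3$. For every $0\leq\delta\leq N-1$, the forms $q$ such that $S\cap\{x=q\}$ is integral with exactly $\delta$ nodes make up an irreducible variety of dimension $N-\delta$.
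\end{thm}

For instance, $d=2m$ gives the general double plane, which is of general type if $m\geq 4$.

Our last result concerns spectral curves over $\CC$. Fix $n\geq 1$, $r\geq 2$ and distinct points $p_1,\ldots,p_{n+2}\in\PP^1$. Let $X$ be the total space of $\omega_{\PP^1}(\sum p_i)\simeq\cO_{\PP^1}(n)$. A {\em spectral curve} of rank $r$ is a curve in $X$ of equation $y^r+a_1y^{r-1}+\cdots+a_r=0$, with $a_j\in H^0(\cO_{\PP^1}(jn))$. Its arithmetic genus is $p_a=n\binom r2-r+1$. The residue identifies the fiber $X_i$ over $p_i$ with $\CC$, and the points $\lambda_{i1},\ldots,\lambda_{ir}$ cut on $X_i$ are called the {\em residues} of the curve. They satisfy $\sum_{i,j}\lambda_{ij}=0$. The spectral curves with given residues form the base of an integrable system (cf. \cite{Be}).

\begin{thm}\label{spectral}
Let $\kk=\CC$ and $1\leq g\leq p_a$. For general $\lambda_{ij}$ with sum zero, the integral nodal spectral curves of geometric genus $g$ with residues $\lambda_{ij}$ form an irreducible variety of dimension $g$.
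\end{thm}

All these statements concern general boundary data. Our arguments do not decide what happens for special divisors $D$, for example for curves maximally tangent to a cubic.

\subsection{Strategy and organization of the paper}
In each case we have a dominant map from an irreducible variety, and we must show that the finite part of its Stein factorization has degree $1$. In \cite[\S 3]{BL} this is done for a projection of a Severi variety by means of a section. In Section \ref{stein} we observe that, when the target is a projective space, it suffices to find a section of the finite part over a single line, provided that it comes from points where the map is smooth.

Such a line is constructed in Section \ref{plane}. We fix $m$ general lines, and we add to them a curve of degree $e$ moving in a net that contains $B$. The restriction map projects the net from $B$ onto a line. Every fiber of this projection contains curves at which the restriction map is smooth. Moreover, the monodromy along a general fiber connects all choices of $\delta$ nodes of a given type. The construction allows up to $2m+\binom m2$ nodes, and this number is exactly $N-1$. A second application of the same criterion gives Theorem \ref{weighted} in Section \ref{surfaces}.

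Section \ref{hitchin} deals with Theorem \ref{spectral}. There we show that the finite part of the Stein factorization is unramified in codimension $1$, and we conclude by purity of the branch locus.

\subsection{Preliminaries}
We will use the following known results.

\begin{thm}[\cite{Ha,CHT,Ty}]\label{harris}
The variety $V_{d,\delta}$ is irreducible of codimension $\delta$ in $|\cO_{\PP^2}(d)|$. Over $\CC$, the integral nodal curves of given geometric genus in a complete linear system on a Hirzebruch surface form an irreducible variety, if they exist.
\end{thm}

We also recall that the nodes of any reduced nodal plane curve $C$ can be smoothed independently. If one keeps a set $z$ of nodes such that $C\setminus z$ is connected, and smooths the others, the resulting curve is integral. The same holds for nodal spectral curves.

\begin{thm}[{\cite[Thm. 6.3, 7.1]{Jo}, \cite[Thm. 1.1, 2.1]{FL}}]\label{bertini}
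Let $\varphi:Z\to\PP^s$ be a morphism from an irreducible variety.
\begin{itemize}
\item[(i)] If $\dim\varphi(Z)\geq 2$, the inverse image of a general hyperplane is irreducible.
\item[(ii)] If $\varphi$ is finite and surjective, the inverse image of every line is connected.
\end{itemize}
\end{thm}

\section{Stein factorizations and sections over a line}\label{stein}

Let $\rho:M\to P$ be a dominant morphism of irreducible varieties, with $M$ normal and $P$ smooth. Let $Z$ be the normalization of $P$ in the separable algebraic closure of $\kk(P)$ in $\kk(M)$. As $M$ is normal, $\rho$ factors as
\begin{equation}\label{factor}
M\stackrel{\psi}{\longrightarrow}Z\stackrel{\varphi}{\longrightarrow}P,
\end{equation}
with $\varphi$ finite. We call this the Stein factorization, although $\rho$ need not be proper. The map $\varphi$ depends only on the extension $\kk(P)\subset\kk(M)$, and a general fiber of $\rho$ is irreducible if and only if $\deg\varphi=1$.

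\begin{lem}\label{etale}
If $\rho$ is smooth at a point $u\in M$, then $\varphi$ is \'etale at $\psi(u)$.
\end{lem}
\begin{proof}
By smoothness, $\rho$ has a formal section through $u$. Composing it with $\psi$, we get a left inverse of $\widehat\cO_{P,\rho(u)}\to\widehat\cO_{Z,\psi(u)}$. Since $Z$ is normal, $\widehat\cO_{Z,\psi(u)}$ is a domain. The left inverse is thus a surjection between domains of the same dimension, hence an isomorphism.
\end{proof}

\begin{prop}\label{criterion}
Let $\rho:M\to\PP^s$ be a smooth morphism from an irreducible variety. Assume that there are a line $T\subset\PP^s$ and an irreducible subvariety $I\subset M$ such that $\rho(I)=T$ and a general fiber of $I\to T$ is irreducible. Then a general fiber of $\rho$ is irreducible.
\end{prop}
\begin{proof}
Consider \eqref{factor}, and let $T'\subset\varphi^{-1}(T)$ be the closure of $\psi(I)$. It is an irreducible curve. As $\varphi$ is finite, $\psi$ contracts a general fiber of $I\to T$ to a point, so that $T'\to T$ is generically injective. It is also generically unramified by Lemma \ref{etale}. Being finite and birational onto a smooth curve, it is an isomorphism.

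Since $I\to T$ is surjective, we get $\psi(I)=T'$, and hence $\varphi$ is \'etale at every point of $T'$. Therefore $\varphi^{-1}(T)$ is a smooth curve along $T'$, and $T'$ is one of its connected components. Theorem \ref{bertini}(ii) gives $\varphi^{-1}(T)=T'$. The fiber of $\varphi$ over a point of $T$ thus consists of a single point, at which $\varphi$ is \'etale, and $\deg\varphi=1$.
\end{proof}

\section{Irreducibility for plane curves}\label{plane}

Let $F$ be an equation of $B$, and fix $0\leq\delta\leq N-1$. If $m=0$, then $\delta=0$ and Theorem \ref{main} concerns the smooth members of a pencil. We therefore assume $m\geq 1$.

\subsection{Curves with assigned nodes}
Consider the incidence scheme of pairs $(C,z)$, where $C\in|\cO_{\PP^2}(d)|$ and $z$ is a set of $\delta$ distinct singular points of $C$. Let $\M$ be the open subscheme defined by the following conditions:
\begin{itemize}
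\item $C$ does not contain $B$;
\item the points of $z$ are nodes of $C$ and do not lie on $B$;
\item $H^1(I_z(m))=0$.
\end{itemize}
No condition is imposed on the other singularities of $C$. Restriction to $B$ defines a morphism $\rho:\M\to|\cO_B(d)|$.

\begin{lem}\label{smooth}
The morphism $\rho$ is smooth of relative dimension $N-\delta$.
\end{lem}
\begin{proof}
We may order the points of $z$. In affine coordinates, each of them is subject to the vanishing of the equation $f$ of $C$ and of its two partial derivatives. The Hessian at a node is invertible, so the last two equations determine the point \'etale locally as a function of $f$. Hence $\M$ is \'etale locally cut out in $|\cO_{\PP^2}(d)|$ by $\delta$ equations, with differential $\dot f\mapsto\dot f|_z$.

The linear projection $|\cO_{\PP^2}(d)|\dashrightarrow|\cO_B(d)|$ is smooth at $C$, and the tangent space to its fiber is $F\cdot H^0(\cO_{\PP^2}(m))$. This space surjects onto $H^0(\cO_z)$, because $F$ does not vanish on $z$ and $H^1(I_z(m))=0$.
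\end{proof}

Let $V^\circ\subset\M$ be the open subset where $C$ is integral and $\Sing C=z$. It is identified with an open subset of $V_{d,\delta}$, and we will see that it is nonempty. By Theorem \ref{harris} and Lemma \ref{smooth}, its closure $M$ is then a smooth connected component of $\M$.

\subsection{A family of reducible curves}
Choose general lines $\ell_1,\ldots,\ell_m$, and denote their equations by the same symbols. None of them is a component of $B$, no three of them are concurrent, and the points $\ell_i\cap\ell_j$ do not lie on $B$. For a form $G$ of degree $e$, consider the rational functions
$$
\phi_i:=-G/F:\ \ell_i\longrightarrow\PP^1.
$$
Away from $B$, the fiber of $\phi_i$ over $\lambda\in\kk$ is the intersection of $\ell_i$ with the curve $G+\lambda F=0$.

\begin{lem}\label{pencil}
For every member $G$ of a general pencil of forms of degree $e$, all the maps $\phi_i$ are separable of degree at least $e-1\geq 2$.
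\end{lem}
\begin{proof}
It suffices to show that the forms violating the statement lie in finitely many linear subspaces of codimension at least $2$. If $\deg\phi_i\leq e-2$, then $G|_{\ell_i}$ is divisible by one of the finitely many quadratic factors of $F|_{\ell_i}$, and this imposes two linear conditions. If $d\phi_i=0$, then the linear and quadratic coefficients in the Taylor expansion of $\phi_i$ at a fixed point of $\ell_i\setminus B$ vanish, as the characteristic is not $2$. These are again two independent linear conditions.
\end{proof}

\begin{lem}\label{monodromy}
If $G$ is general, the maps $\phi_i$ have degree $e$, and their joint monodromy group is the whole product $(\fS_e)^m$ of symmetric groups.
\end{lem}
\begin{proof}
The first assertion is clear. We show next that each $\phi_i$ has doubly transitive monodromy. For $u\in\ell_i\setminus B$, let $\epsilon_u$ be the linear form $G\mapsto G(u)/F(u)$. On the surface of pairs $(u,v)$ of distinct points of $\ell_i\setminus B$, consider the morphism to projective space
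$$
(u,v)\longmapsto[\epsilon_u-\epsilon_v].
$$
Since $e\geq 3$, the forms $\epsilon_u$ at any four distinct points are linearly independent. Hence the image of $(u,v)$ determines $\{u,v\}$, and the image of the morphism is a surface. By Theorem \ref{bertini}(i), the curve $\{(u,v):u\neq v,\ \phi_i(u)=\phi_i(v)\}$ is irreducible for general $G$. This is double transitivity.

Let now $H_i\subset H^0(\cO_{\PP^2}(e))$ be the irreducible hypersurface of forms with a multiple zero on $\ell_i$. A general $G'\in H_i$ has one double zero and $e-2$ simple zeros on $\ell_i$, and has $e$ simple zeros on each of the other lines. None of these zeros lies on $B$. The function $G'/F$ on $\ell_i$ has a simple zero and is thus separable, so $G'+\lambda F\notin H_i$ for general $\lambda$. It follows that $H_i$ dominates the quotient $H^0(\cO_{\PP^2}(e))/\kk F$.

Hence, for general $G$, there is $\lambda_i\in\kk$ such that $G+\lambda_iF$ is a general point of $H_i$. The ramification over $\lambda_i$ is tame, and the local monodromy is a transposition in the $i$-th factor and the identity in the others. By double transitivity, the conjugates of this element give all transpositions of the $i$-th factor.
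\end{proof}

We now describe the nodes to be assigned. Since
$$
N-1=2m+\binom m2,
$$
we can choose a subset $z_0$ of the points $\ell_i\cap\ell_j$ and integers $b_1,\ldots,b_m\in\{0,1,2\}$ such that $|z_0|+\sum b_i=\delta$. Fix a general pencil $\{G_t\}_{t\in\PP^1}$ of forms of degree $e$. Let $\Pi$ be the net spanned by this pencil and by $F$, with the point $[F]$ removed. Define $I\subset\M$ as the locus of pairs $(C,z)$ such that
$$
C=\{G\,\ell_1\cdots\ell_m=0\}\quad\textrm{with }[G]\in\Pi,
$$
and $z$ is the union of $z_0$ and of $b_i$ points of $\{G=0\}\cap\ell_i$ for each $i$. These points are nodes of $C$, hence transverse intersections, and so $I\to\Pi$ is \'etale. The $\ell_i$ are not zero divisors on $B$, and no $G_t$ is a multiple of $F$. Therefore
$$
T:=\{[G_t\,\ell_1\cdots\ell_m|_B]\ :\ t\in\PP^1\}
$$
is a line in $|\cO_B(d)|$, and $\rho(I)\subset T$.

\begin{prop}\label{family}
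The following hold:
\begin{itemize}
\item[(i)] the map $I\to T$ is surjective;
\item[(ii)] both $I$ and a general fiber of $I\to T$ are irreducible;
\item[(iii)] $V^\circ$ is nonempty and $I\subset M$.
\end{itemize}
\end{prop}
\begin{proof}
Fix any $t$, and set $G=G_t+\lambda F$ with $\lambda$ general. Then $G$ does not vanish at the points $\ell_i\cap\ell_j$, because $F$ does not. By Lemma \ref{pencil}, it has at least two simple zeros on each $\ell_i\setminus B$. We can thus choose a set $z$ of nodes of $C$ of the required shape, disjoint from $B$. To get (i), it remains to check that $H^1(I_z(m))=0$.

Let $z^i$ be the set of points of $z$ outside $\ell_1\cup\cdots\cup\ell_i$, so that $z^0=z$ and $z^m=\emptyset$. We have exact sequences
$$
0\to I_{z^i}(m-i)\to I_{z^{i-1}}(m-i+1)\to\cO_{\ell_i}(m-i+1)(-z^{i-1}\cap\ell_i)\to 0.
$$
The set $z^{i-1}\cap\ell_i$ has at most $(m-i)+2$ points, so the line bundle on the right has degree at least $-1$. The vanishing follows by descending induction on $i$.

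For general $t$, the form $G_t$ satisfies Lemma \ref{monodromy}. The fiber of $I$ over $t$ is \'etale over the affine line with coordinate $\lambda$. Its points over a general $\lambda$ are the choices of $b_i$ elements in each set $\phi_i^{-1}(\lambda)$. The group $(\fS_e)^m$ permutes these choices transitively, so the fiber is irreducible. Since $I$ is smooth over $T$, each of its connected components meets a general fiber, and (ii) follows.

At a general point of $I$, the curve $\{G=0\}$ is smooth and $C$ is nodal. Each $\ell_i$ meets $\{G=0\}$ in $e\geq 3$ points, of which at most two belong to $z$. Hence $C\setminus z$ is connected. Smoothing the nodes outside $z$, we see that $(C,z)$ lies in the closure of $V^\circ$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{smooth} and Proposition \ref{family}, Proposition \ref{criterion} applies to $\rho:M\to|\cO_B(d)|$. A general fiber of this map is thus nonempty and irreducible of dimension $N-\delta$. The irreducible varieties $M$ and $V_{d,\delta}$ share the dense open subset $V^\circ$. For dimension reasons, $V^\circ$ meets every component of a general fiber of either of them, and the theorem follows.
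\end{proof}

\section{Irreducibility on a general weighted surface}\label{surfaces}

Set $e:=d-m\geq 3$, and let $P$ be the projective space of equations
$$
\Phi=A+xF+x^2A_2+x^3A_3+\cdots
$$
of surfaces of degree $d$ in $\PP(1,1,1,m)$. Here $A$ and $F$ are ternary forms of degrees $d$ and $e$. The section $x=q$ of such a surface is isomorphic to the plane curve $\Phi(q)=0$. Let $P_0\subset P$ be the linear subspace of equations of the form $A+xF$. Their sections are the curves $A+qF=0$, which are those studied in Section \ref{plane}.

\begin{proof}[Proof of Theorem \ref{weighted}]
Let $\M'$ be the scheme of triples $([\Phi],q,z)$ such that $z$ is a set of $\delta$ nodes of $\{\Phi(q)=0\}$, the form $(\partial_x\Phi)(q)$ vanishes at no point of $z$, and $H^1(I_z(m))=0$. A variation $\dot q$ changes $\Phi(q)$ by $(\partial_x\Phi)(q)\,\dot q$. Hence the proof of Lemma \ref{smooth} shows that $\M'\to P$ is smooth of relative dimension $N-\delta$.

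The pairs $([\Phi],q)$ with $\{\Phi(q)=0\}\in V_{d,\delta}$ form an irreducible variety. This follows from Theorem \ref{harris}, because one may prescribe $q,F,A_2,A_3,\ldots$ and $\Phi(q)$, and then solve for $A$. The same holds with $P_0$ in place of $P$. Let $U\subset\M'$ be the open subset where $\{\Phi(q)=0\}$ is integral with singular locus $z$, and let $U_0$ be its part over $P_0$. They are open in these two irreducible varieties, and they are nonempty by Proposition \ref{family}(iii). Their closures $M'\supset M'_0$ in $\M'$ are thus irreducible, and smooth over $P$ and $P_0$ respectively. By Theorem \ref{main}, a general fiber of $M'_0\to P_0$ is irreducible.

We claim that the complement $\Gamma$ of the image of $M'_0$ has codimension at least $2$ in $P_0$. The set $\Gamma$ is closed. It is invariant under independent rescalings of $A$ and $F$, as one sees by rescaling $q$. An irreducible hypersurface contained in $\Gamma$ would therefore be defined by a bihomogeneous polynomial $h(A,F)$.

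Fix any $F\neq 0$, and apply Proposition \ref{family} to $B=\{F=0\}$. For every nonzero $A=G_t\ell_1\cdots\ell_m$, it provides a point $([A+xF],q,z)$ of $\M'$ with $q=\lambda\ell_1\cdots\ell_m$. This point lies in $M'_0$ by part (iii), since every deformation of the curve $A+qF=0$ can be obtained by varying $A$. Hence $h(\,\cdot\,,F)$ has no nontrivial zero on a $2$-dimensional vector space. This forces $h$ to have degree $0$ in $A$. But then $h$ is a form in $F$ alone with no nontrivial zero, so it is constant. The claim follows.

A general line $T\subset P_0$ is therefore disjoint from $\Gamma$. Its inverse image $I\subset M'_0$ is smooth and surjective over $T$ with irreducible general fiber, and in particular it is irreducible. Proposition \ref{criterion} shows that a general fiber of $M'\to P$ is irreducible, and we conclude as in the proof of Theorem \ref{main}.
\end{proof}

\section{Irreducibility for spectral curves}\label{hitchin}

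In this section $\kk=\CC$. Set $\partial:=X_1+\cdots+X_{n+2}$. The differential of the tautological $1$-form on $X$ is a $2$-form $\sigma$ with simple poles along $\partial$ and no zeros. Let
$$
\ft:=\Big\{(\lambda_{ij})\in\CC^{r(n+2)}\ :\ \sum\lambda_{ij}=0\Big\},\qquad W:=(\fS_r)^{n+2},
$$
so that the residues of a spectral curve define a point of $\ft/W$.

Let $V_g$ be the variety of integral nodal spectral curves of rank $r$ and geometric genus $g$, with $1\leq g\leq p_a$. It is nonempty, as one sees by smoothing nodes of a union of $r$ general sections. It is a Severi variety on the Hirzebruch surface compactifying $X$, so it is irreducible by Theorem \ref{harris}. Its dimension is $r(n+2)+g-1=g+\dim\ft$.

We start with a dimension bound, proved by the standard method of \cite{AC} and \cite[\S 2]{CH}.

\begin{lem}\label{forms}
Let $\Theta$ be an irreducible variety of integral spectral curves of some rank $r'$ and geometric genus $h$, and let $f:\Sigma\to X$ be the normalization of a general member.
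\begin{itemize}
\item[(i)] If the residues are constant on $\Theta$, then $\dim\Theta\leq h$. If moreover $\dim\Theta=h\geq 1$, then $f$ is unramified.
\item[(ii)] In any case $\dim\Theta\leq h+r'(n+2)-1$, and $f$ is unramified if equality holds.
\end{itemize}
\end{lem}
\begin{proof}
Near a general point, $\Theta$ is smooth and the curves admit a simultaneous normalization. We may also assume that the multiplicities of $f^*\partial$ and the vanishing orders of $df$ are constant. Contracting $\sigma$ with a first order deformation of $f$ gives a $1$-form on $\Sigma$. This form is zero only if the image curve does not move to first order, so we obtain an embedding of the tangent space of $\Theta$ into a space of $1$-forms. Away from $f^*\partial$ these forms are regular, and they vanish at the zeros of $df$.

Near a point of $X_i$ we have $\sigma=d\lambda\wedge dw/w$, where $w$ is a local coordinate at $p_i$. A one-parameter family of branches can be written as $w=u^\mu$, $\lambda=\lambda(u,s)$, and the corresponding form is $\mu\,(\partial_s\lambda)\,du/u$. It has at most a simple pole, and it is regular if the residue $\lambda(0,s)$ is constant. If in addition $df$ vanishes at $u=0$, then $\partial_s\lambda$ is divisible by $u^2$ and the form vanishes there too.

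Part (i) now follows, because $\omega_\Sigma$ has no base points when $h\geq 1$. The inequality in (ii) is obtained by applying (i) to the fibers of the residue map, and so is the last assertion when $h\geq 1$. If $h=0$ and equality holds, the residues are general, so $f^*\partial$ is reduced. The tangent space is then the whole of $H^0(\omega_\Sigma(f^*\partial))$, which has no base points.
\end{proof}

\begin{lem}\label{order}
The monodromy of $V_g$ acts on the residues as the whole group $W$.
\end{lem}
\begin{proof}
The nodes of a union of $r$ general sections lie in distinct fibers, and smoothing a node creates two simple branch points. Hence there is $C\in V_g$ whose normalization $\Sigma$ is simply branched over $\PP^1$, and thus has monodromy group $\fS_r$.

The group $\mathrm{SL}_2$ acts on $\cO_{\PP^1}(n)$, preserving $V_g$. For general $\gamma\in\mathrm{SL}_2$, the residues of $\gamma^{-1}C$ at $p_i$ correspond to the points of $\Sigma$ over $\gamma(p_i)$. The map $\gamma\mapsto\gamma(p_i)$ has irreducible fibers, so our monodromy group surjects onto the $i$-th factor of $W$. Let $b$ be a branch point of $\Sigma$. A small loop around a general point of the divisor $\{\gamma(p_i)=b\}$ gives a transposition in the $i$-th factor and the identity in the others. The conjugates of these elements generate $W$.
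\end{proof}

Let $\overline{V_g}$ be the closure of $V_g$ in the affine space of spectral curves. By Lemma \ref{order}, the fiber product $\overline{V_g}\times_{\ft/W}\ft$ is irreducible. We denote its normalization by $\V$, and we consider the Stein factorization
$$
\V\stackrel{\psi}{\longrightarrow}Z\stackrel{\varphi}{\longrightarrow}\ft.
$$
The next lemma shows in particular that $\V\to\ft$ is dominant, so that this makes sense.

\begin{lem}\label{onto}
All nonempty fibers of $\V\to\ft$ have pure dimension $g$, and $\psi$ is surjective.
\end{lem}
\begin{proof}
The geometric genera of the distinct components of a curve in $\overline{V_g}$ add up to at most $g$. If the residues of the curve are fixed, there are finitely many possibilities for those of each component. By Lemma \ref{forms}(i), the fibers have dimension at most $g$. Equality holds because $\dim\V=g+\dim\ft$.

Thus $\psi$ is equidimensional with normal target, and it is open by Chevalley's criterion \cite[14.4.4]{EGA}. Rescaling $y$ gives $\CC^*$-actions on $\V$, $Z$ and $\ft$, for which both maps are equivariant. These are irreducible affine varieties with nonnegatively graded coordinate rings whose degree zero part is $\CC$. The image of $\psi$ is an invariant open subset of $Z$ containing the vertex, so it is equal to $Z$.
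\end{proof}

\begin{prop}\label{codim}
The morphism $\varphi$ is \'etale in codimension $1$.
\end{prop}
\begin{proof}
By Lemma \ref{onto}, every prime divisor of $Z$ is dominated by a prime divisor $\D\subset\V$. Let $v$ be a general point of $\D$, lying over a curve $C$ and over $\lambda\in\ft$. We have to show that $\varphi$ is \'etale at $\psi(v)$.

Consider two kinds of hyperplanes in $\ft$. Those of the first kind are $\lambda_{ij}=\lambda_{ij'}$. Those of the second kind are $\sum_{(i,j)\in J}\lambda_{ij}=0$, where $J$ contains the same number $r'$ of indices for every $i$, with $0<r'<r$. These hyperplanes are pairwise distinct, except that $J$ and its complement define the same one. Since $\lambda$ is a general point of a hypersurface, it lies on at most one of them. Every proper component of $C$ gives a relation of the second kind, so only two cases can occur.

In the first case $C$ is integral. The fibers of $\D$ over its image in $\ft$ have dimension $g\geq 1$. By Lemma \ref{forms}(i), $C$ has geometric genus $g$ and its normalization is unramified.

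In the second case $C=C_1+C_2$, with $C_1$ and $C_2$ integral, and the residues at each $p_i$ are distinct. In particular, $C$ is reduced and transverse to $\partial$. Let $\Theta_1,\Theta_2$ be irreducible components of the loci of integral curves of fixed rank and geometric genus, in which $C_1,C_2$ move as $v$ varies. Denote the genera by $g_1,g_2$. By Lemma \ref{forms}(ii),
$$
g+r(n+2)-2=\dim\D\leq\dim\Theta_1+\dim\Theta_2\leq g_1+g_2+r(n+2)-2.
$$
As $g_1+g_2\leq g$, equality holds throughout. Hence $(C_1,C_2)$ is general in $\Theta_1\times\Theta_2$, and both normalizations are unramified. The group $H^0(\cO_{\PP^1}(n))$ acts on $\Theta_1$ by translations, and it is transitive on each fiber of $X\to\PP^1$. A general translate of $C_1$ thus misses $C_2$ over any given finite subset of $\PP^1$, and by generic smoothness it meets $C_2$ transversally. So $C_1$ and $C_2$ are transverse.

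Take an arc in $\V$ through $v$ whose general member lies over $V_g$. Let $f:\Sigma\to X$ be the limit, as a stable map, of the normalizations of its members. In both cases the geometric genera of the components of $C$ add up to $g$. Hence the dual graph of $\Sigma$ is a tree, and all contracted components are rational. As there are at most two other components, stability excludes contracted ones. Thus $\Sigma$ is either the normalization of $C$, or the union of the normalizations of $C_1$ and $C_2$ glued at one point. In either case $f$ is unramified, with normal bundle
$$
N_f\simeq\omega_\Sigma(f^*\partial).
$$
Since $H^1(N_f)=0$ and $f$ has no automorphisms, the moduli space of stable maps is a smooth variety near $f$. Let $M$ be the cover of this neighborhood obtained by ordering the points of each divisor $f^*X_i$.

We claim that $M\to\ft$ is smooth at the points over $f$. The restriction map
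\begin{equation}\label{res}
H^0(N_f)\longrightarrow H^0(N_f|_{f^*\partial})
\end{equation}
has cokernel $H^1(\omega_\Sigma)\simeq\CC$, so its rank is $\dim\ft$. If $f^*\partial$ is reduced, then \eqref{res} is the differential of $M\to\ft$, and the claim follows. Otherwise $\lambda$ lies on a hyperplane of the first kind, and $f^*\partial$ has a single double point. Then $C$ is smooth along $\partial$, and \eqref{res} is the differential of the map from the moduli space to $\ft/W$. This map is therefore smooth at $f$, and $M\to\ft$ is locally its base change. The claim is proved.

Our arc lifts to $M$. The component of $M$ containing the lift is birational to $\V$ over $\ft$, so its smooth locus maps to $Z$. This map sends the limit point of the arc to $\psi(v)$. By Lemma \ref{etale}, $\varphi$ is \'etale at $\psi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
The variety $Z$ is normal and $\ft$ is smooth. By Proposition \ref{codim} and the Zariski--Nagata purity theorem, $\varphi$ is \'etale. As $\ft$ is a complex vector space, $\varphi$ is an isomorphism. A general fiber of $\V\to\ft$ is thus irreducible of dimension $g$. It maps finitely onto the corresponding fiber of $\overline{V_g}\to\ft/W$, in which the curves of $V_g$ form a dense open subset.
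\end{proof}

\end{document}
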